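\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Huf}{H^{\mathrm{uf}}}
\newcommand{\Hred}{\overline H{}^{\mathrm{uf}}}
\newcommand{\HdR}{H^{u,\mathrm{dR}}}
\newcommand{\Hb}{H_{b,\mathrm{dR}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
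\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Index theorems in uniformly finite homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The index theorems of Roe and Engel recover F{\o}lner averages of the topological index of an elliptic operator from its class in the $K$-theory of the uniform Roe algebra. We determine in which degrees this class recovers the topological index itself, viewed in uniformly finite homology. It always does so in degree zero, integrally and without averaging, and it does so in degree one after passing to reduced homology.

All remaining cases fail. In particular, there is a uniformly contractible manifold of bounded geometry whose rough assembly map is not rationally injective.
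\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is the following theorem of Engel. For a graded Dirac operator and trivial $u$ it is due to Roe \cite{Roe88}.

\begin{thm*}[{\cite[Corollary 4.20]{Eng18}}]
Let $M$ be an oriented manifold of bounded geometry with a F{\o}lner sequence $(M_i)_i$, let $\tau$ be an ultralimit, and let $\theta$ be the associated trace on the uniform Roe algebra. If $P$ is a symmetric elliptic uniform pseudodifferential operator and $u\in K_u^*(M)$ has the parity of $P$, then
\[\theta\big(\mu_u(u\cap[P])\big)=\tau\Big(\frac1{\vol M_i}\int_{M_i}\ch(u)\wedge\ind(P)\Big).\]
\end{thm*}

Here $\mu_u\colon K_*^u(M)\to K_*(C_u^*(M))$ is the rough assembly map, and $\ind(P)$ is the Atiyah--Singer class in bounded de Rham cohomology $\Hb^*(M)$. The formula loses information in two ways. It sees only the form of top degree, and averaging annihilates all classes of seminorm zero. Both points are raised in \cite[Introduction, Remark 4.21, Example 4.22]{Eng18}.

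Every $x\in K_*^u(M)$ has topological indices $\ind_k(x)\in\Huf_k(M)$ in uniformly finite homology. For $x=u\cap[P]$ and $m=\dim M$, the class $\ind_k(x)$ is the image of the part of $\ch(u)\wedge\ind(P)$ of degree $m-k$. The best conceivable index theorem would say that $\mu_u(x)$ determines $\ind_k(x)$, or at least its image in the reduced group $\Hred_k(M)$. We settle both questions for all $k$:
\begin{quote}
\emph{The statement holds on all manifolds of bounded geometry in $\Huf_k$ if and only if $k=0$, and in $\Hred_k$ if and only if $k\le1$.}
\end{quote}
The theorem quoted above concerns the reduced group in degree zero. Our first result removes the averages from it.

\begin{thmintro}[Theorems \ref{thm:theta0} and \ref{thm:index}]\label{A}
For every manifold $M$ of bounded geometry there is a canonical homomorphism
\[\Theta_0\colon K_0(C_u^*(M))\to\Huf_0(M;\Z)\subset\Huf_0(M)\]
with $\Theta_0(\mu_u(x))=\ind_0(x)$ for all $x\in K_0^u(M)$. If $M$ is oriented and $P$, $u$ are as above, with $P$ of positive order, this reads
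\[\Theta_0\big(\mu_u(u\cap[P])\big)=\big[\ch(u)\wedge\ind(P)\big]_{m}\quad\text{in the unreduced group }\Hb^m(M).\]
Every F{\o}lner trace $\theta$ factors through $\Theta_0$.
\end{thmintro}

The target is non-zero exactly when $M$ is amenable \cite{BW92}. Example \ref{ex:K3} gives an index which $\Theta_0$ detects and no F{\o}lner trace does. The construction of $\Theta_0$ also answers a question left open by Krutoy \cite{Kru26}.

\begin{corintro}[Corollary \ref{cor:split}]\label{B}
The comparison map $\Huf_0(X;\Z)\to K_0(C_u^*(X))$ is split injective for every uniformly locally finite metric space $X$.
\end{corintro}

In degree one we again need no assumption beyond bounded geometry.

\begin{thmintro}[Theorems \ref{thm:theta1} and \ref{thm:index}]\label{C}
There is a canonical homomorphism $\Theta_1\colon K_1(C_u^*(M))\to\Hred_1(M)$ such that $\Theta_1(\mu_u(x))$ is the image of $\ind_1(x)$ for all $x\in K_1^u(M)$.
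\end{thmintro}

The last two results show that Theorems \ref{A} and \ref{C} are optimal.

\begin{thmintro}[Theorem \ref{thm:contractible}]\label{D}
For every $k\ge1$ there are an amenable, uniformly contractible manifold $M$ of bounded geometry, diffeomorphic to a Euclidean space, and a generalized Dirac operator $D$ on $M$ with
\[\mu_u[D]=0\qquad\text{and}\qquad\ind_k[D]\ne0.\]
In particular, $\mu_u\colon K_*^u(M)\to K_*(C_u^*(M))$ is not rationally injective.
\end{thmintro}

\begin{thmintro}[Theorem \ref{thm:cocycle}]\label{E}
For every $k\ge2$ there are an amenable spin manifold $M^{k+2}$ of bounded geometry, a generalized Dirac operator $D$ on $M$, and a coarse $k$-cocycle $\omega$ with
\[\mu_u[D]=0\qquad\text{and}\qquad\omega(\ind_k[D])=1.\]
In particular, $\ind_k[D]\neq0$ in $\Hred_k(M)$.
\end{thmintro}

Thus Roe's index pairing with $\omega$ \cite{Roe93} cannot be extended to the $K$-theory of the Roe algebra, nor to that of the uniform Roe algebra.

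We now compare these results with earlier work. Whyte \cite{Why01} proved that non-negative scalar curvature forces the $\hat A$-class to vanish in the unreduced group $\Huf_0$. Theorem \ref{A} obtains such a conclusion from the vanishing of the analytic index, for any elliptic operator. Krutoy \cite{Kru26} deduced from the rigidity of uniform Roe algebras that the comparison map is injective, and showed that it splits for coarsely connected spaces. Our splitting is explicit and computes indices.

In positive degrees, Roe \cite{Roe93} treated coarse classes of degree one. Engel \cite{Eng19b} obtained pairings with all coarse and rough classes on polynomially contractible manifolds of polynomial growth. The rational injectivity in Theorem \ref{D} is what he calls the rough Novikov conjecture.

The coarse Novikov conjecture was recently disproved by OpenAI \cite{OAI26a,OAI26b}. Section \ref{sec:counter} rests on ideas from \cite{OAI26a}: towers of congruence quotients used as fibres over a base graph, the transfer through fibrewise constant vectors, and a monodromy with transcendental trace. The examples there are coarse disjoint unions of finite graphs. They are not uniformly contractible, and the kernel class is detected by a separate test at each scale. The new features here are uniform contractibility in Theorem \ref{D} and detection by one coarse cohomology class in Theorem \ref{E}. The uniformly contractible examples of Dranishnikov, Ferry and Weinberger \cite{DFW03} do not have bounded geometry.

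The proofs go as follows. The diagonal of an operator defines a trace with values in $\Huf_0$. This trace is not continuous, but it is defined on a subalgebra closed under holomorphic functional calculus, which gives $\Theta_0$. The map $\Theta_1$ is an instance of Connes' theory of $1$-traces \cite{Con86}. Both index formulas are proved for Dirac operators with the heat kernel and then extended by Poincar\'e duality. For Theorem \ref{D} we construct locally contractible complexes containing loops of index zero. We thicken them and place them deep inside nested solid tori, so that the loops bound only with unbounded multiplicity.

\section{Review of needed material}

This section fixes notation and states the results that we quote. Manifolds have no boundary and are connected unless stated otherwise. All manifolds and bundles have bounded geometry in the sense of \cite[Section 2.1]{Eng18}. Graphs have bounded degree and carry the path metric, with infinite distance between components.

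\subsection{Uniformly finite homology}

For a graph $X$, let $C_k^R(X)$ be the Banach space of bounded functions $X^{k+1}\to\C$ supported on tuples of diameter at most $R$. The boundary $\partial$ is the alternating sum of the summations over the individual variables. The homology of $\bigcup_RC_*^R(X)$ is $\Huf_*(X)$ \cite{BW92}; integer-valued chains give $\Huf_*(X;\Z)$. Symmetric $1$-chains are boundaries, since $(x,y)+(y,x)=\partial\big((x,y,x)+(x,x,x)\big)$.

A \emph{continuous cocycle} is a linear functional on $k$-chains that vanishes on boundaries and is bounded on each $C_k^R(X)$. The \emph{reduced homology} $\Hred_k(X)$ is the quotient of $\Huf_k(X)$ by the common kernel of the continuous cocycles. F{\o}lner means are continuous cocycles. So are \emph{coarse cocycles}: functions $\omega$ on $X^{k+1}$ with $\delta\omega=0$ which, for each $R$, are non-zero on only finitely many tuples of diameter at most $R$.

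A \emph{discretization} of a manifold $M$ consists of a graph $X$ quasi-isometric to $M$, a Borel partition $(V_x)_{x\in X}$ into sets with non-empty interior, and a smooth partition of unity $(\varphi_x)_{x\in X}$ with uniformly bounded derivatives. Both $V_x$ and the support of $\varphi_x$ must lie within a fixed distance of $x$. We put $\Huf_*(M)=\Huf_*(X)$.

A \emph{uniform current} is a continuous functional on the Fr\'echet space of forms with all derivatives in $L^1$. The homology of these currents is $\HdR_*(M)$. If $M^m$ is oriented, then $\gamma\cap[M]=(\alpha\mapsto\int\alpha\wedge\gamma)$ defines an isomorphism $\Hb^{m-k}(M)\cong\HdR_k(M)$, and $\Hb^*(M)$ can be computed from forms with all derivatives bounded \cite[Section 3.2]{Eng18}. The formula
\[\dis(C)(x_0,\dots,x_k)=C(\varphi_{x_0}\,d\varphi_{x_1}\wedge\dots\wedge d\varphi_{x_k})\]
defines a chain map, and hence the standard map $\dis\colon\HdR_k(M)\to\Huf_k(M)$, which is independent of the choices. For oriented $M$ it is an isomorphism if $k=0$ \cite[Lemma 2.2]{Why01}, and for all $k$ if $M$ is uniformly contractible \cite{AB98,Eng19b}. Recall that $M$ is \emph{uniformly contractible} if for every $R$ there is an $S$ such that each $R$-ball contracts inside the concentric $S$-ball.

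\subsection{Uniform Roe algebras}

Let $\cH=\bigoplus_{x\in X}H_x$ be a separable Hilbert space, with projections $\chi_x$ onto the summands. Let $\cA$ be the algebra of finite propagation operators $a$ with $\sup_{x,y}\|\chi_xa\chi_y\|_1<\infty$, where $\|\cdot\|_1$ is the trace norm. Let $A$ be its norm closure.

If all $H_x=\C$, then $A=C_u^*(X)$. If all $H_x$ equal a fixed infinite-dimensional space $H$, we write $A(X)$. The corner inclusion $C_u^*(X)\subset A(X)$ is an isomorphism on $K$-theory \cite{SW13}. For a discretized manifold we take $C_u^*(M)=A(X)$, identifying $L^2(V_x;S)$ with $H$ for any bundle $S$.

We use two standard facts. A Lipschitz map of graphs with fibres of bounded size induces a homomorphism of the algebras $A(\cdot)$, by conjugation with a covering isometry. If $v$ is a partial isometry of finite propagation, then on the corner defined by $v^*v$ the map $a\mapsto vav^*$ and the inclusion into $A$ agree in $K$-theory.

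\subsection{Uniform \texorpdfstring{$K$}{K}-homology and the local index formula}

For uniform $K$-homology and the map $\mu_u$ we refer to \cite{Spa09}. We use the following results of Engel.

\begin{thm}[{\cite[Theorems 4.1 and 4.3, Corollary 4.4, Remark 4.5]{Eng18}, \cite{Eng19a}}]\label{thm:engel}\mbox{}
\begin{enumerate}
\item[(a)] The cyclic cocycles of uniformly finitely summable Fredholm modules induce a homomorphism $\ch\colon K_*^u(M)\to\HdR_*(M)$. If $M$ is oriented and $P$ is a symmetric elliptic uniform pseudodifferential operator of positive order, then $\ch[P]=\ind(P)\cap[M]$.
\item[(b)] Let $M^m$ be spin$^c$ with Dirac operator $D$. Then $v\mapsto v\cap[D]$ is an isomorphism $K_u^*(M)\to K^u_{m-*}(M)$, and $\ch(v\cap[D])=(\ch(v)\wedge\ind(D))\cap[M]$. Every element of $K_u^0(M)$ is a difference of vector bundles, and $[E]\cap[D]$ is the class of the twisted operator $D_E$.
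\end{enumerate}
\end{thm}

We define $\ind_k(x)$ as the component of degree $k$ of $\dis(\ch(x))$.

Call a smooth map $f\colon N\to M$, with $N$ possibly disconnected, \emph{admissible} if its derivatives are bounded and the preimage of each unit ball is covered by boundedly many unit balls. Composing the representation of a Fredholm module with $f^*$ defines $f_*$ on uniform $K$-homology. This leaves the operator unchanged and pulls back its cyclic cocycle, so $\mu_u$ and $\ch$ commute with $f_*$.

Let $D$ be a twisted spin$^c$ Dirac operator on $M^m$, graded if and only if $m$ is even, and let $\cl$ denote Clifford multiplication. The following facts are standard \cite{Roe88,BGV92}; for \eqref{eq:odd} see also \cite{Get93}.
\begin{itemize}
\item The operator $e^{isD}$ has propagation at most $|s|$ on $M$. For a Schwartz function $g$, the kernel of $g(D)$ is bounded, and $\sup_x\|g(D)\chi_x\|_1$ is bounded by a Schwartz seminorm of $g$. Hence $g(D)\in\cA$ if $\hat g$ has compact support.
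\item On the diagonal, the kernel $k_t$ of $e^{-tD^2}$ and the kernel of $De^{-tD^2}$ have asymptotic expansions in the powers $t^{j-m/2}$, $j\ge0$, as $t\to0$. The coefficients and the remainder estimates are uniformly bounded on $M$.
\item For a $1$-form $\alpha$ we have
\begin{align}
\lim_{t\to0}\ \str k_t(y,y)\,d\!\vol&=[\ind(D)]_m&&(m\text{ even}),\label{eq:even}\\
\lim_{t\to0}\ 2\pi i\sqrt{t/\pi}\,\tr\big(\cl(\alpha)k_t(y,y)\big)\,d\!\vol&=[\alpha\wedge\ind(D)]_m&&(m\text{ odd}).\label{eq:odd}
\end{align}
Signs are normalized so that $D=-i\,d/ds$ on $\R$ has $\ind(D)=1$.
\end{itemize}

Finally we recall representatives of $\mu_u[D]$. Choose an odd function $\chi$ with limits $\pm1$ at $\pm\infty$ such that the Fourier transform of $\chi'$ is smooth and compactly supported. In the graded case $\mu_u[D]=[e]-[e_0]$, where $e$ is the usual index idempotent of $\chi(D)^+$ and $e_0$ is a constant projection. The matrix $e-e_0$ has entries in $\cA$. Its diagonal entries are $\pm(1-\chi^2)^2(D)$, restricted to the two halves of the bundle.

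In the ungraded case $\mu_u[D]=[1+h(D)]$ for any $h\in C_0(\R)$ such that $1+h$ has no zeros and has winding number one. We always take $\hat h\in C_c^\infty(\R)$.

\section{Characters on the uniform Roe algebra}

In this section we construct $\Theta_0$ and $\Theta_1$ for an arbitrary graph $X$ and Hilbert space $\cH=\bigoplus H_x$.

A \emph{partition of unity} on $\cH$ is a family of commuting positive operators $\varphi_x$ with sum $1$, each supported within a fixed distance of $x$. Examples are $(\chi_x)$ and the functions of a discretization. Put
\[\langle a_0,\dots,a_k\rangle(x_0,\dots,x_k)=\Tr(a_0\varphi_{x_0}a_1\varphi_{x_1}\cdots a_k\varphi_{x_k}).\]
This is a uniformly finite chain in two situations: if $k\ge1$, $a_0$ is bounded and $a_1,\dots,a_k\in\cA$; or if $\sup_x\|a_0\chi_x\|_1<\infty$ and $a_1,\dots,a_k$ are bounded with finite propagation. In both situations, summing over one variable at a time gives
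\begin{align}
\partial\langle a_0,a_1\rangle&=\langle a_0a_1\rangle-\langle a_1a_0\rangle,\label{eq:b1}\\
\partial\langle a_0,a_1,a_2\rangle&=\langle a_0a_1,a_2\rangle-\langle a_0,a_1a_2\rangle+\langle a_2a_0,a_1\rangle.\label{eq:b2}
\end{align}

The homology classes of $\langle a\rangle$, and of $\langle b,a\rangle$ when $ab=ba$, do not depend on the partition of unity. Indeed, if $(\varphi'_x)$ is a second one, the differences are the boundaries of
\[\Tr(a\varphi_x\varphi'_y)\qquad\text{and}\qquad\Tr(b\varphi_x\varphi'_ya\varphi'_z)-\Tr(b\varphi_xa\varphi_y\varphi'_z).\]

\subsection{Degree zero}

\begin{thm}\label{thm:theta0}
The natural map $\Huf_0(X;\Z)\to\Huf_0(X)$ is injective. There is a homomorphism $\Theta_0\colon K_0(A)\to\Huf_0(X;\Z)$ such that
\[\Theta_0([e]-[e_0])=\Big[\sum\nolimits_i\langle(e-e_0)_{ii}\rangle\Big]\]
for idempotent matrices $e,e_0$ over the unitization of $\cA$ whose difference has entries in $\cA$.
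\end{thm}

\begin{proof}
We use the partition $(\chi_x)$. For a finitely supported function $f$ on $X$, write $f$ also for the operator $\sum f(x)\chi_x$. Put $\|df\|=\sum|f(x)-f(y)|$, the sum being over the edges. For $a\in A$ let $p(a)\in[0,\infty]$ be the least constant such that
\[\|a\chi_x\|_1\le p(a),\qquad\|\chi_xa\|_1\le p(a),\qquad\|[f,a]\|_1\le p(a)\|df\|\]
for all $x$ and $f$. Let $B=\{a\in A:p(a)<\infty\}$.

If $a\in\cA$ has propagation $R$, then
\[\|[f,a]\|_1\le C\sum_{d(x,y)\le R}|f(x)-f(y)|\le C'\|df\|,\]
since each edge lies on boundedly many paths of length at most $R$. So $\cA\subset B$. The seminorm $p$ is $*$-invariant and lower semicontinuous, and
\[p(ab)\le p(a)\|b\|+\|a\|p(b).\]
Thus $B$ is a dense $*$-subalgebra of $A$, complete for $\|\cdot\|+p$, and $p(a^n)\le n\|a\|^{n-1}p(a)$. Consequently $\sum_{n\ge1}a^n\in B$ whenever $a\in B$ and $\|a\|<1$. Together with density this shows that $B$ is inverse closed in $A$, hence closed under holomorphic functional calculus. The same applies to matrices, on replacing $\cH$ by $\cH^n$. Therefore $K_0(B)=K_0(A)$.

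For $a,b\in B$ we have
\[\Big|\sum_xf(x)\langle ab-ba\rangle(x)\Big|=\big|\Tr(b[f,a])\big|\le\|b\|\,p(a)\,\|df\|.\]
By the Hahn--Banach theorem, the functional $df\mapsto\sum_xf(x)\langle ab-ba\rangle(x)$ is represented by a bounded function on the edges. This says that $\langle ab-ba\rangle$ is a boundary. So $a\mapsto[\langle a\rangle]$ is a trace on $B$ with values in $\Huf_0(X)$, and it induces a homomorphism on $K_0(B)$.

It remains to pass to integer coefficients. Suppose that an integral $0$-chain bounds. Routing along paths and taking real parts, it bounds a real chain supported on edges, of norm at most some $N\in\N$. By the integrality theorem for network flows, the boundary equations at any finite set of vertices then have an integral solution of norm at most $N$. A diagonal argument gives a global one. This proves injectivity.

Now represent a class in $K_0(B)$ by projections $e,e_0$, and let $c$ be the resulting real $0$-chain. Operators in $A$ preserve the components of $X$. So the sum of $c$ over a finite component is the trace of a difference of projections, which is an integer.

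The equation $\partial\beta=c$, for an edge chain $\beta$ with values in $\R/\Z$, can therefore be solved at any finite set of vertices: transport the values of $c$ to a distant vertex in an infinite component, and to a base vertex in a finite one. By compactness of $\R/\Z$ there is a global solution. Lifting it to $[0,1)$ shows that $c$ is homologous to an integral chain.
\end{proof}

\begin{cor}\label{cor:split}
For every uniformly locally finite metric space $X$, the comparison map $\Huf_0(X;\Z)\to K_0(C_u^*(X))$, $[1_F]\mapsto[1_F]$, has a left inverse.
\end{cor}

\begin{proof}
Let $X_R$ be the graph in which points at distance at most $R$ are joined. Both groups are the direct limits of the corresponding groups of the graphs $X_R$. The algebras $B$ increase with $R$, so the maps $\Theta_0$ are compatible. Each sends $[1_F]$ to $[1_F]$.
\end{proof}

\subsection{Degree one}

\begin{thm}\label{thm:theta1}
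There is a homomorphism $\Theta_1\colon K_1(A)\to\Hred_1(X)$ such that $\Theta_1[u]=[\langle u^{-1},u-1\rangle]$ for every invertible $u\in1+M_n(\cA)$, regarded as an operator on $\cH^n$.
\end{thm}

\begin{proof}
The chain is a cycle by \eqref{eq:b1}. Fix a continuous cocycle $\lambda$. For bounded $b$ and $a\in M_n(\cA)$ put $\psi(b,a)=\lambda\langle b,a\rangle$. Then $|\psi(b,a)|\le C_a\|b\|$, and $\psi(1,a)=0$ since $\langle1,a\rangle$ is symmetric. By \eqref{eq:b2},
\[\psi(b,a_1a_2)=\psi(ba_1,a_2)+\psi(a_2b,a_1).\]
It follows that $I(u)=\psi(u^{-1},u-1)$ satisfies $I(uv)=I(u)+I(v)$, and that $(j+1)\psi(a^j,a)=\psi(1,a^{j+1})=0$. The Neumann series now gives $I(u)=0$ if $\|u-1\|<1$.

Let $u_0\in1+M_n(A)$ be invertible, and choose $w\in1+M_n(\cA)$ close to $u_0^{-1}$. For all $u\in1+M_n(\cA)$ near $u_0$ we have $\|wu-1\|<1$, and so $I(u)=-I(w)$. Hence $I$ extends to a locally constant homomorphism on the invertible elements of $1+M_n(A)$. It is compatible with stabilization, so it factors through $K_1(A)$. Since continuous cocycles separate the points of $\Hred_1(X)$, the theorem follows.
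\end{proof}

\section{Index theorems}

We compute $\Theta_0$ and $\Theta_1$ on index classes, first for Dirac operators and then in general. We use the smooth partition of unity of a discretization.

\subsection{Dirac operators}

Let $D$ be a twisted spin$^c$ Dirac operator on $M^m$.

\begin{prop}\label{prop:even}
If $m$ is even, then $\Theta_0(\mu_u[D])=\ind_0[D]$.
\end{prop}

\begin{proof}
Put $g_0=(1-\chi^2)^2$, an even Schwartz function with $g_0(0)=1$. By Theorem \ref{thm:theta0}, the left side is the image under $\dis$ of the current $f\mapsto\Str(fg_0(D))$. We show that this current differs from $f\mapsto\int f\ind(D)$ by the boundary of a uniform $1$-current.

For an odd Schwartz function $g$ and $f\in C_c^\infty(M)$, cyclicity of the supertrace gives
\begin{equation}\label{eq:transgression}
\Str\big(fDg(D)\big)=-\tfrac12\Str\big(\cl(df)g(D)\big).
\end{equation}
The right side is $\int df(Y)$ for a bounded vector field $Y$, so it is a boundary. Since $g_0(\xi)-e^{-\xi^2}=\xi g(\xi)$ for such a $g$, we may replace $g_0(D)$ by $e^{-D^2}$.

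Equation \eqref{eq:transgression} also gives
\[\frac d{dt}\Str\big(fe^{-tD^2}\big)=\int df(Y_t),\]
where $Y_t$ is read off from the kernel of $De^{-tD^2}$ on the diagonal. By the uniform expansion,
\[Y_t=\sum_{j=1}^{m/2}t^{-j}Y^{(j)}+R_t,\]
with $R_t$ uniformly bounded on $M$ for $0<t\le1$. By \eqref{eq:even}, $\Str(fe^{-tD^2})$ converges as $t\to0$. This forces $\int df(Y^{(j)})=0$ for every $j$. Therefore
\[\Str\big(fe^{-D^2}\big)-\int f\ind(D)=\int df\Big(\int_0^1R_t\,dt\Big),\]
and the vector field on the right is bounded.
\end{proof}

\begin{prop}\label{prop:odd}
If $m$ is odd, then $\Theta_1(\mu_u[D])=\ind_1[D]$ in $\Hred_1(M)$.
\end{prop}

\begin{proof}
Fix a continuous cocycle $\lambda$. For a Schwartz function $g$, the entries $\Tr(g(D)\varphi_xD\varphi_y)$ form a chain $\langle g(D),D\rangle$ of fixed propagation, whose norm is bounded by a Schwartz seminorm of $g$. So $T(g)=\lambda\langle g(D),D\rangle$ is a tempered distribution.

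By \eqref{eq:b2}, the function $s\mapsto\lambda\langle g(D)e^{-isD},e^{isD}\rangle$ is additive. The entries of this chain are $\Tr(g(D)e^{-isD}\varphi_xe^{isD}\varphi_y)$. Their second derivatives in $s$ are uniformly bounded, because $[[\varphi_x,D],D]$ is a first order operator with uniformly bounded coefficients. Hence the chain is differentiable at $s=0$ in some space $C_1^R$. Its derivative is $i\langle g(D),D\rangle$ plus a symmetric chain. The additive function therefore equals $isT(g)$.

Replace $g(\xi)$ by $g(\xi)e^{is\xi}$ and integrate against $\hat h$. This yields
\begin{equation}\label{eq:chain}
\lambda\langle g(D),h(D)\rangle=T(gh')\qquad\text{whenever }\hat h\in C_c^\infty(\R).
\end{equation}
For two such functions $h_1,h_2$, equations \eqref{eq:b2} and \eqref{eq:chain} give
\[0=\lambda\langle1,h_1(D)h_2(D)\rangle=T\big((h_1h_2)'\big).\]
These products are dense in the Schwartz space, so $T$ is a constant distribution. Thus $T(g)=T(g_t)\int g$ for every $t>0$, where $g_t(\xi)=\sqrt{t/\pi}\,e^{-t\xi^2}$.

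Now let $1+h(D)$ represent $\mu_u[D]$, and put $g=(1+h)^{-1}-1$. Then $\int gh'=2\pi i$, so
\[\lambda\big(\Theta_1(\mu_u[D])\big)=\lambda\langle g(D),h(D)\rangle=2\pi i\,T(g_t).\]
Up to a symmetric chain, $\langle g_t(D),D\rangle$ has the entries $\Tr(g_t(D)\cl(\varphi_xd\varphi_y))$. By \eqref{eq:odd} they converge uniformly, as $t\to0$, to $(2\pi i)^{-1}\int\varphi_xd\varphi_y\wedge\ind(D)$. Continuity of $\lambda$ finishes the proof.
\end{proof}

\subsection{Uniform pseudodifferential operators}

\begin{thm}\label{thm:index}
Let $M$ be a manifold of bounded geometry, $p\in\{0,1\}$ and $x\in K_p^u(M)$. Then
\[\Theta_p(\mu_u(x))=\ind_p(x),\]
in $\Huf_0(M)$ if $p=0$ and in $\Hred_1(M)$ if $p=1$. If $M$ is oriented and $x=u\cap[P]$, with $P$ as in Theorem \ref{thm:engel}(a), then $\ind_p(x)$ is the component of degree $p$ of $\dis\big((\ch(u)\wedge\ind(P))\cap[M]\big)$.
\end{thm}

\begin{proof}
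We use the sphere bundle construction familiar from geometric $K$-homology. Let $\pi\colon\widehat M\to M$ be the unit sphere bundle of $TM\oplus\R^{p+1}$ with its Sasaki metric. It has bounded geometry and dimension $2m+p$. Its tangent bundle is stably isomorphic to $\pi^*(TM\oplus TM)$, so it is spin$^c$.

The map $\pi$ is admissible and has an admissible section. Hence $x=\pi_*\hat x$ for some $\hat x\in K_p^u(\widehat M)$. By Theorem \ref{thm:engel}(b), $\hat x=[D_E]-[D_F]$ for bundles $E,F$ on $\widehat M$. Pull back the discretization of $M$ to $\widehat M$. With this choice $\mu_u(x)=\mu_u(\hat x)$ and $\ind_p(x)=\ind_p(\hat x)$. The first claim follows from Propositions \ref{prop:even} and \ref{prop:odd}.

Since $u\cap\pi_*\hat x=\pi_*(\pi^*u\cap\hat x)$, Theorem \ref{thm:engel}(b) on $\widehat M$ also shows that $\ch$ respects cap products on $M$. The second claim then follows from Theorem \ref{thm:engel}(a).
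\end{proof}

By definition, a F{\o}lner trace $\theta$ is the corresponding mean of the chain $\langle a\rangle$. So $\theta$ factors through $\Theta_0$, and taking means in Theorem \ref{thm:index} recovers the theorem of Roe and Engel.

\begin{example}\label{ex:K3}
Form the connected sum of $\R\times S^3$ with one copy of a K3 surface at each square integer; compare \cite{Why01}. For the spin Dirac operator, $\Theta_0(\mu_u[D])\in\Huf_0(\Z)$ is represented by $\pm2$ times the indicator function of the squares. This chain has unbounded partial sums, so its class is non-zero. Every F{\o}lner mean of it vanishes.
\end{example}

\section{Counterexamples in the remaining degrees}\label{sec:counter}

We first adapt the transfer of \cite{OAI26a} to uniform Roe algebras. We then prove Theorem \ref{E}, which is the easier of the two results, and finally Theorem \ref{D}.

\subsection{Congruence expanders and transfer}

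Choose $\mathsf a,\mathsf b,\mathsf c_1,\dots,\mathsf c_k\in\SL_2(\Z)$ that freely generate a free group. The subgroup $\langle\mathsf a,\mathsf b\rangle$ is Zariski dense. Bourgain and Varj\'u \cite[Theorem 1]{BV12} proved that the Cayley graphs of the reductions modulo $N$ of such a subgroup form an expander family, and that the reduction is all of $\SL_2(\Z/N)$ if $N$ is coprime to a fixed integer. So we can fix a prime $q$ for which the Cayley graphs $\cY_t$ of
\[Y_t=\SL_2(\Z/q^t),\qquad t\ge0,\]
with edges from $y$ to $y\mathsf a$ and to $y\mathsf b$, are connected and have a uniform spectral gap.

Here $Y_0$ is trivial and $\cY_0$ is a wedge of two circles. The reductions $\cY_{t+1}\to\cY_t$ are coverings of degree at most $q^3$. A non-trivial element of the free group stays non-trivial in $Y_t$ for all large $t$. In particular, the girth of $\cY_t$ tends to infinity.

\begin{lem}[cf.\ \cite{OAI26a}]\label{lem:transfer}
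Let $X$ and $W$ be graphs, let $C>0$, and let $(X_w)_{w\in W}$ be disjoint subsets of $X$. Assume the following.
\begin{itemize}
\item Each $X_w$ is identified with some $Y_t$, so that neighbours in $\cY_t$ have distance at most $C$ in $X$.
\item For adjacent $w,w'$, one of the sets $X_w,X_{w'}$ maps onto the other by a map that has fibres of equal size and moves points by at most $C$.
\end{itemize}
Define $J\colon\ell^2(W)\to\ell^2(X)$ by $J\delta_w=\xi_w:=|X_w|^{-1/2}1_{X_w}$. Then conjugation by $J\otimes1_H$ maps $A(W)$ into $A(X)$.
\end{lem}

\begin{proof}
By the spectral gap, $Q=JJ^*$ is a continuous function of the direct sum of the Laplacians of the $X_w$. So it is a norm limit of finite propagation operators.

For adjacent $w,w'$, the normalized pull-back along the given map and its adjoint are contractions of propagation at most $C$ which exchange $\xi_w$ and $\xi_{w'}$. Composing along paths gives contractions $O_{ww'}\colon\ell^2(X_{w'})\to\ell^2(X_w)$ of propagation at most $Cd(w,w')$ with $O_{ww'}\xi_{w'}=\xi_w$.

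Let $a=(a_{ww'})$ lie in the dense subalgebra $\cA$ of $A(W)$. Then $\tilde a=(O_{ww'}\otimes a_{ww'})$ is bounded, has finite propagation, and has entries of uniformly bounded trace norm. Finally, $(J\otimes1)a(J\otimes1)^*=\tilde a(Q\otimes1)\in A(X)$.
\end{proof}

\subsection{A coarse cocycle that does not pair with \texorpdfstring{$K$}{K}-theory}

Let $k\ge2$ and $W=\Z^k\times\N_0$. Let $X$ have the vertices $(x,t,y)$ with $(x,t)\in W$ and $y\in Y_t$; we call $t$ the \emph{level}. Join $(x,t,y)$ to
\[(x,t,y\mathsf a),\qquad(x,t,y\mathsf b),\qquad(x+e_i,t,y\mathsf c_i),\qquad(x,t-1,y\bmod q^{t-1}),\]
the last one only if $t\ge1$. This is a connected graph of bounded degree. Level zero is an isometric copy of $\Z^k$.

\begin{lem}\label{lem:swindle}
The inclusion of level zero induces the zero map $K_*(A(\Z^k))\to K_*(A(X))$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:transfer}, the inclusion factors through the inclusion $A(\Z^k)\to A(W)$. The homomorphism $a\mapsto a\otimes1_{\ell^2(\N_0)}$ from $A(\Z^k)$ to $A(W)$ is the orthogonal sum of that inclusion and of its own conjugate by the unilateral shift. Hence the inclusion vanishes on $K$-theory.
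\end{proof}

Let $\mathsf h_i$ be the indicator function of $\{x_i>0\}$ on $X$. We use the usual cup product of cochains.

\begin{lem}\label{lem:cocycle}
There is a coarse $k$-cocycle $\omega$ on $X$ that agrees with $\delta\mathsf h_1\cup\dots\cup\delta\mathsf h_k$ on all uniformly finite cycles supported in level zero.
\end{lem}

\begin{proof}
Consider a closed edge path of length at most $L$ with lowest level $t$. The word in $\mathsf a,\mathsf b,\mathsf c_i$ read along it is trivial in $Y_t$. If $t\ge t(L)$, for a suitable $t(L)$, the word is therefore trivial in the free group. It stays trivial when $\mathsf a$ and $\mathsf b$ are deleted. So the projection of the path to the graph $\Z^k$ shrinks to a point by cancelling backtracks.

For $u,v\in X$ choose a geodesic $u=u_0,\dots,u_r=v$ and put
\[\vartheta(u,v)=\sum_{j<r}\mathsf h_1(u_j)\big(\mathsf h_2(u_{j+1})-\mathsf h_2(u_j)\big),\qquad\omega=\delta\vartheta\cup\delta\mathsf h_3\cup\dots\cup\delta\mathsf h_k.\]
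Clearly $\delta\omega=0$. The number $\delta\vartheta(u,v,w)$ is the winding number about $(\frac12,\frac12)$ of the geodesic triangle, projected to the $(x_1,x_2)$-plane. For triples of diameter at most $R$, it can be non-zero only if $x_1$ and $x_2$ are bounded in terms of $R$ and the triangle reaches below level $t(3R)$. The other factors of $\omega$ bound $x_3,\dots,x_k$. So $\omega$ is a coarse cocycle.

The cochain $\beta=\vartheta-\mathsf h_1\cup\delta\mathsf h_2$ vanishes on $(u,v)$ if $\mathsf h_1$ or $\mathsf h_2$ is constant along the geodesic. So $\beta\cup\delta\mathsf h_3\cup\dots\cup\delta\mathsf h_k$ is non-zero on only finitely many tuples of any given diameter in level zero. Its coboundary is $\omega-\delta\mathsf h_1\cup\dots\cup\delta\mathsf h_k$, which proves the claim.
\end{proof}

\begin{thm}\label{thm:cocycle}
For every $k\ge2$ there are an amenable spin manifold $M^{k+2}$ of bounded geometry, a generalized Dirac operator $D$ and a coarse $k$-cocycle $\omega$ with $\mu_u[D]=0$ and $\omega(\ind_k[D])=1$.
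\end{thm}

\begin{proof}
Attach a ray to $X$ at the origin of level zero, to make it amenable. The new graph retracts onto $X$ by mapping the ray to a coordinate half-axis of level zero. Pull back $\omega$ along this retraction. Lemmas \ref{lem:swindle} and \ref{lem:cocycle} then hold for the new graph, which we again call $X$.

Take $\R^k\times S^2$ together with a sphere $S^{k+2}$ for each vertex outside level zero. For each edge that is neither a loop nor contained in level zero, join the corresponding pieces by an oriented connected sum tube. At a vertex $x\in\Z^k$, attach the tubes near $(x,\text{south pole})$. Using finitely many models, we obtain an amenable spin manifold $M$ of bounded geometry with discretization $X$. We arrange that on $\R^k\times(\text{northern hemisphere})$ only the functions $\varphi_x$ of level zero occur, and that they have the form $\prod_i\varphi(\xi_i-x_i)$ for $\xi\in\R^k$.

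Take a line bundle of degree one on $S^2$, with a connection that is trivialized outside a small northern cap. Pull it back to $\R^k\times S^2$ and extend it trivially to a bundle $L$ on $M$. Let $D_0$ be the spin Dirac operator. Let $D$ be the direct sum of $(D_0)_L$ and the opposite of $D_0$, so that $[D]=[(D_0)_L]-[D_0]$.

The index form of $D$ is $\hat A(M)\wedge(\ch L-1)=c_1(L)$. Hence $\ind_k[D]$ is represented by the cycle
\[(x_0,\dots,x_k)\mapsto\int_{\R^k}\varphi_{x_0}\,d\varphi_{x_1}\wedge\dots\wedge d\varphi_{x_k}\]
in level zero. The function $h_i=\sum_x\mathsf h_i(x)\varphi_x$ on $\R^k$ depends only on $\xi_i$ and passes from $0$ to $1$. By Lemma \ref{lem:cocycle},
\[\omega(\ind_k[D])=\int_{\R^k}dh_1\wedge\dots\wedge dh_k=1.\]

Let $I\subset A(X)$ be the closed ideal generated by the operators supported in bounded neighbourhoods of level zero. Extend the trivialization of $L$ to a unitary Borel trivialization over $M$. By finite propagation speed, the representatives of the indices of $(D_0)_L$ and $D_0$ then agree modulo $I$. So $\mu_u[D]$ comes from $K_*(I)$, and therefore from the corner of $A(X)$ belonging to some bounded neighbourhood of level zero. Since $H$ is infinite-dimensional, a partial isometry of finite propagation conjugates this corner into $A(\Z^k)$. Lemma \ref{lem:swindle} gives $\mu_u[D]=0$.
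\end{proof}

\subsection{A uniformly contractible example}

Call a sequence of spaces $Z_n$ \emph{eventually uniformly contractible} if for every $R$ there is an $S$ such that, for all large $n$, each $R$-ball of $Z_n$ contracts in the concentric $S$-ball. We write $Z$ for the disjoint union of the $Z_n$, and $A(Z)$ for the algebra of its $1$-skeleton.

\begin{lem}\label{lem:complexes}
There are finite connected simplicial complexes $Z_n$ of uniformly bounded degree, and embedded edge loops $\gamma_n\colon\R/\ell_n\Z\to Z_n$ of fixed constant speed that send integers to vertices, with the following properties.
\begin{enumerate}
\item[(i)] The sequence $(Z_n)$ is eventually uniformly contractible.
\item[(ii)] There is a map $Z_n\to S^1$ that has degree one on $\gamma_n$.
\item[(iii)] The unitary that sends $\delta_{\gamma_n(i)}$ to $\delta_{\gamma_n(i+1)}$ for all $n$ and $i$, and fixes the other basis vectors, has class zero in $K_1(A(Z))$.
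\end{enumerate}
\end{lem}

\begin{proof}
\emph{The fibres.} Let $T_t$ be the mapping telescope of the coverings $\cY_t\to\dots\to\cY_0$, with a disc attached to each of the two circles of $\cY_0$. It is contractible. The group $\SL_2(\Z_q)$ of $q$-adic matrices acts on it isometrically by left multiplication, fixing $\cY_0$ and the discs.

The spaces $T_t$ are uniformly contractible with bounds independent of $t$. To see this, take an $R$-ball and let $s$ be the largest integer at or below its lowest level. If $s$ is large compared with $R$, push the ball down to $\cY_s$. It lands in a ball of radius $R$, which is a tree. Otherwise it lies in a contractible subcomplex $T_{s'}$ with $s'$ bounded in terms of $R$.

\emph{The complexes.} Following \cite{OAI26a}, choose $\zeta\in\SL_2(\Z_q)$ with transcendental trace. For $j\ne0$, the trace of $\zeta^j$ is a non-constant integer polynomial in $\tr\zeta$, so it is not an integer. Given $n$, we can therefore choose $t\ge n$ so large that
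\begin{equation}\label{eq:systole}
\zeta^jy=yw\ \text{ in }Y_t,\qquad|j|\le n,\qquad w\in\langle\mathsf a,\mathsf b\rangle,\qquad|w|\le n
\end{equation}
is possible only for $j=0$ and $w=1$. For $j\neq0$ this follows by comparing traces modulo $q^t$, and for $j=0$ from the girth.

Let $W_n$ be the grid graph of the square $[-n-t,n+t+1]^2$. Let $\Omega$ be this square with $(0,1)^2$ removed, and put $\Omega^+=\Omega\setminus(-n,n+1)^2$. Let $E\to\Omega$ be the flat bundle with fibre $T_t$ and monodromy $\zeta$, and let $E^0\subset E$ be the subbundle with fibre $\cY_t$. Put
\[Z_n=E^0\cup E|_{\Omega^+}.\]
This is a cell complex with boundedly many cells meeting each cell. We triangulate it by two barycentric subdivisions. Let $\gamma_n$ be the loop over the outer boundary of $\Omega$ formed by the vertex of $\cY_0$, with one unit of time per grid edge. The projection to $\Omega$ proves (ii).

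\emph{Proof of (i).} We use the local product metric, which is uniformly bi-Lipschitz equivalent to the simplicial one. Let $n$ be large compared with $R$.

First consider an $R$-ball that misses $E|_{\Omega^+}$, so that it is a ball in $E^0$. The universal cover of $E^0$ is the product of the universal cover of $\Omega$ with a tree, and so it is CAT(0). By \eqref{eq:systole}, every essential edge loop in $E^0$ has length greater than $n$. Hence the ball lifts to the universal cover and is contractible.

Now consider an $R$-ball that meets $E|_{\Omega^+}$. It lies far from the hole, in a region where $E$ is trivial. Push it radially outwards into $E|_{\Omega^+}$ by parallel transport; this moves points by $O(R)$. The result lies in the product of a contractible subset of $\Omega^+$ of diameter $O(R)$ with an $R$-ball of $T_t$. Contracting the two factors proves (i).

\emph{Proof of (iii).} Let $W$ be the disjoint union of the $W_n$. For $w\in W_n$ let $h(w)$ be the minimum of $t$ and the distance from $w$ to the outer boundary. Let $X_w$ be the copy of $Y_{h(w)}$ in the fibre of $E$ over $w$. It lies in $Z_n$, since $h(w)<t$ implies $w\in\Omega^+$. Parallel transport along a grid edge, followed if necessary by one reduction, provides the maps required in Lemma \ref{lem:transfer}. Over the outer boundary, $X_w$ is a single point of $\gamma_n$. So it suffices to show that rotation of the outer boundaries is trivial in $K_1(A(W))$.

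Consider $\ell^2$ of the oriented edges of $W$, each placed at its initial vertex. Let $r_E$ reverse each edge, and let $r_V$ turn each edge about its initial vertex to the next edge in the planar order. These unitaries have finite propagation and finite order, so they vanish in $K_1$. Their product $r_Vr_E$ moves each oriented edge along the boundary of a face of the planar graph. It is the direct sum of a unitary of order four, coming from the unit squares, and the rotation of the outer boundaries. Hence this rotation vanishes in $K_1$ as well.
\end{proof}

\begin{lem}\label{lem:embedding}
There are an odd number $m$ and a complete metric on $\R^m$ such that the resulting manifold $M$ is amenable, uniformly contractible and of bounded geometry, and has the following properties.
\begin{enumerate}
\item[(a)] There is a piecewise smooth map $\iota\colon Z\to M$, with uniformly bounded derivatives, that maps the vertices injectively onto a uniformly discrete set.
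\item[(b)] There are compactly supported $1$-forms $\alpha_n$, vanishing on $\iota(Z_{n'})$ for $n'\ne n$, with
\[\int_{\iota\gamma_n}\alpha_n>n\,\|d\alpha_n\|_{W^{n,1}}.\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: thickening.} Colour the vertices of $Z$ with $d$ colours so that distinct vertices at distance at most two have different colours. For a subcomplex $Z'\subset Z$, let $N(Z')$ be the set of pairs $(\sigma,x)$ such that
\begin{itemize}
\item $\sigma$ is a simplex of $Z'$, and $x\in(-1,1)^d$ satisfies $\max_ix_i>0$;
\item the set $\{i:x_i\ge0\}$ is the set of colours of $\sigma$.
\end{itemize}
For a vertex $v\in\sigma$, let $B_{v,\sigma}\subset\R^d$ be the open box with side $(0,1)$ at the colour of $v$, sides $(-1,1)$ at the other colours of $\sigma$, and sides $(-1,0)$ elsewhere. It embeds in $N(Z')$: send $x$ to $(\sigma',x)$, where $\sigma'$ is the face of $\sigma$ with colours $\{i:x_i\ge0\}$.

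These boxes cover $N(Z')$ with uniformly bounded multiplicity. If two of them meet in $N(Z')$, their simplices share a vertex. The colouring is then injective on the union of the two simplices, so the boxes are glued along their whole intersection in $\R^d$. Thus $N(Z')$ is a Hausdorff, flat, parallelizable open manifold.

For a simplex $\tau$, let $x_\tau$ have coordinates $\frac12$ at the colours of $\tau$ and $-\frac12$ elsewhere. Define $\iota\colon Z'\to N(Z')$ by sending the barycentre of $\tau$ to $(\tau,x_\tau)$ and extending linearly over the barycentric subdivision. The sets $N_v=\bigcup_{\sigma\ni v}B_{v,\sigma}$ form a cover with nerve $Z'$. The intersection indexed by $\tau$ embeds in $\R^d$ and is star-shaped about $x_\tau$. Moreover, $\iota$ maps the barycentric star of $v$ into $N_v$. By the nerve lemma $\iota$ is a homotopy equivalence, and it is compatible with inclusions of subcomplexes.

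Put $m=2d+1$. By Whitney's theorem, $N(Z_n)$ embeds properly in $S^1\times\R^{m-1}$ in the homotopy class given by (ii). The normal bundle is stably trivial of rank $d+1>d$, hence trivial. Adding $d+1$ unused colours multiplies $N(Z_n)$ by an open cube. From now on we use these $m$ colours. Then $N(Z_n)$ is an open subset of the interior of a fixed solid torus $V=S^1\times D^{m-1}\subset\R^m$, and $\iota\gamma_n$ winds once around $V$.

\emph{Step 2: a conformal factor.} For a box $B$ and $0<\eta\le\frac12$, let $B^\eta$ be the closed concentric box with sides multiplied by $1-\eta$. Let $N^\eta(Z')$ be the union of the boxes $B^\eta$. We have $\iota(Z')\subset N^{1/2}(Z')$, and every compact subset of $N(Z')$ lies in some $N^\eta(Z')$.

Put $\eta_n=1/(n+2)$. For each box $B$ of $Z_n$, rescale a fixed bump function so that it is positive exactly on the interior of $B^{\eta_n}$. Let $f_n\in C_c^\infty(N(Z_n))$ be the sum of these functions. The following statements hold with constants independent of $n$.
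\begin{enumerate}
\item[(F1)] All derivatives of $f_n$ are bounded, and $|df_n|\le C\sqrt{f_n}$. If $f_n(z)>0$, then some box $B^{\eta_n}$ contains the Euclidean ball of radius $\sqrt{f_n(z)}/C$ about $z$.
\item[(F2)] For each $s>0$ there is an $\eta$ with $\{f_n\ge s\}\subset N^\eta(Z_n)$. For each $\eta$, the function $f_n$ has a positive lower bound on $N^\eta(Z_n)$ for all large $n$, and for all $n$ if $\eta=\frac12$.
\end{enumerate}
Here (F1) follows from the bounded multiplicity of the boxes, because a function $b\ge0$ on $\R^m$ with bounded Hessian satisfies $|db|^2\le Cb$ and $b\le C\operatorname{dist}(\cdot,b^{-1}(0))^2$. Statement (F2) is clear from the construction.

Choose a metric $g_n$ on $V$ that is the flat metric of $N(Z_n)$ near $N^{\eta_n}(Z_n)$ and the Euclidean metric of $\R^m$ near $\partial V$.

\emph{Step 3: nested solid tori.} Fix an embedding $\kappa$ of $V$ into its interior that has degree two on $\pi_1$. Fix also a metric $g_0$ on $V$, Euclidean near $\partial V$, for which $\kappa$ is isometric near $\partial V$. For $j\ge1$ define a smooth metric $g_{n,j}$ on $\R^m$ as follows:
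\begin{itemize}
\item it is Euclidean outside $V$;
\item it is $\kappa^i_*g_0$ on $\kappa^i(V\setminus\kappa V)$ for $0\le i<j$;
\item it is $\kappa^j_*g_n$ on $\kappa^jV$.
\end{itemize}
Transport $f_n$ and $\iota|_{Z_n}$ by $\kappa^j$. The loop $\iota\gamma_n$ now winds $2^j$ times around $V$.

For fixed $n$, the metrics $g_{n,j}$ are assembled from finitely many compact models that do not depend on $j$. So we can choose $0<\varepsilon_n<1/n$, \emph{independent of $j$}, such that $\varepsilon_n^{-2}g_{n,j}$ has normal coordinates of radius $n$ at every point, in which it is $1/(2n)$-close to the Euclidean metric in $C^n$. Put $\rho=\varepsilon_n+f_n$ and consider the metric $\rho^{-2}g_{n,j}$.

Fix a $1$-form $\alpha$, supported in a slightly larger solid torus $V'$, that is closed near $V$ and has integral one over the core. The form $d\alpha$ is supported outside $V$, where the metric is $\varepsilon_n^{-2}$ times the Euclidean one. Its Sobolev norms therefore do not depend on $j$. Choose $j=j_n$ with $2^{j_n}>n\|d\alpha\|_{W^{n,1}}$.

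Place translates of the sets $\varepsilon_n^{-1}V'$ in Euclidean space $\R^m$, so that the $n$-th has distance at least $n$ from all others and so that arbitrarily large balls remain free. Replace the metric on the $n$-th set by $\rho^{-2}g_{n,j_n}$, and let $\alpha_n$ be the copy of $\alpha$ there. The resulting manifold $M$ is complete and amenable, and (b) holds. By (F2), the metric on $N^{1/2}(Z_n)$ is uniformly comparable with the flat one. The vertices are sent to the centres of the disjoint boxes $B_{v,v}$. Together with the next step, this gives (a).

\emph{Step 4: bounded geometry.} Let $z$ lie in or near the $n$-th piece, and put $s=\rho(z)$. If $f_n(z)\ge\varepsilon_n$, take the flat chart at $z$ given by (F1). Otherwise $s\le2\varepsilon_n$, and we take normal coordinates for $g_{n,j_n}$. Dilate the chart by $1/s$. Its radius is then at least a fixed multiple of $\min(n,s^{-1/2})$.

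In the dilated chart, the metric is $(\rho/s)^{-2}$ times a metric that is Euclidean or $O(1/n)$-close to it in $C^n$. By (F1), the function $\rho/s$ has uniformly bounded derivatives, and its gradient is $O(\sqrt\rho)$. For derivatives of any fixed order these estimates cover all but finitely many of the compact pieces. Hence $M$ has bounded geometry. The estimates also show that on balls of any fixed radius about $z$, the metric tends to the Euclidean one as $s\to0$ and $n\to\infty$.

\emph{Step 5: uniform contractibility.} Fix $R$. Balls meeting no piece are Euclidean. The $R$-balls meeting finitely many given pieces lie in a compact set, and they contract inside a fixed compact set because $M$ is diffeomorphic to $\R^m$. So it suffices to treat an $R$-ball $U$ with centre $z$ that meets the $n$-th piece for large $n$.

By Step 4 there is an $s_R>0$ with the following property. If $\rho(z)\le s_R$ and $n$ is large, then $U$ lies in a coordinate ball of diameter $O(R)$, and it contracts there.

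Suppose that $\rho(z)>s_R$. The function $\log\rho$ is $C$-Lipschitz for the metric of $M$, since $|d\rho|\le C$ for $g_{n,j_n}$. Thus $f_n\ge\frac12s_Re^{-CR}$ on $U$ when $n$ is large. By (F2), $U\subset N^\eta(Z_n)$ with $\eta$ depending only on $R$. As $\rho$ is bounded above, every point of $U$ is joined to $z$ inside $U$ by a path of flat length $O(R)$. Such a path is covered by a chain of boundedly many boxes. Hence $U\subset N^\eta(Z')$ for a combinatorial ball $Z'\subset Z_n$ whose radius depends only on $R$.

By (i), $Z'$ contracts in a combinatorial ball $Z''$ whose radius depends only on $R$. By Step 1, the compact set $N^\eta(Z')$ contracts in $N^{\eta'}(Z'')$ for some $\eta'$. Only finitely many coloured pairs $(Z'',Z')$ occur up to isomorphism, so $\eta'$ can be chosen to depend only on $R$. By (F2), for large $n$ the diameter of $N^{\eta'}(Z'')$ in $M$ is bounded in terms of $R$. This completes the proof.
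\end{proof}

\begin{thm}\label{thm:contractible}
For every $k\ge1$ there are an amenable, uniformly contractible manifold of bounded geometry, diffeomorphic to a Euclidean space, and a generalized Dirac operator $D$ on it with $\mu_u[D]=0$ and $\ind_k[D]\ne0$. The class $[D]$ has infinite order.
\end{thm}

\begin{proof}
Let $k=1$, and take $M$ from Lemma \ref{lem:embedding}. Reparametrize the loops $\iota\gamma_n$ to be constant near their corners. By (a), they then form an admissible map $\gamma\colon\coprod_n\R/\ell_n\Z\to M$. Let $x\in K_1^u(M)$ be the push-forward of the class of $-i\,d/ds$.

On the real line, the operator $1+h(-i\,d/ds)$ is invariant under $\Z$. It lies in the unitization of $C^*(\Z)\otimes\mathcal K(L^2[0,1])$, whose $K_1$-group is generated by the shift. Periodization maps this operator to the representative of the index on the circles, and it maps the shift to their rotation. So $\mu_u(x)$ is a multiple of the image of the class in Lemma \ref{lem:complexes}(iii) under $\iota_*\colon K_1(A(Z))\to K_1(C_u^*(M))$. Therefore $\mu_u(x)=0$.

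On the other hand, $\ch(x)$ is represented by the current $\sum_n\int_{\iota\gamma_n}$. Suppose that it were the boundary of a uniform current. Then there would be $C$ and $l$ such that
\[\int_{\iota\gamma_n}\alpha_n\le C\,\|d\alpha_n\|_{W^{l,1}}\qquad\text{for all }n,\]
contradicting (b). So $\ch(x)\neq0$ in $\HdR_1(M)$. Since $M$ is uniformly contractible, $\ind_1(x)\ne0$.

The manifold $M$ is spin and of odd dimension. By Theorem \ref{thm:engel}(b), $x=[(D_0)_E]-[(D_0)_F]$ for the spin Dirac operator $D_0$ and two bundles $E,F$. Thus $x$ is the class of the generalized Dirac operator $D=(D_0)_E\oplus-(D_0)_F$.

For $k>1$, take the product of $D$ with the Dirac operator of $\R^{k-1}$. The manifold $M\times\R^{k-1}$ is again amenable and uniformly contractible. The analytic index is the external product of the two indices, so it vanishes. The index form is the pull-back of $\ind(D)$. Its part of degree $m-1$ is non-zero in bounded de Rham cohomology, as one sees by restricting to $M\times\{0\}$. By Poincar\'e duality and uniform contractibility, $\ind_k\ne0$.

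In all cases the class has infinite order, because $\ind_k$ takes values in a complex vector space.
\end{proof}

\section{Final remarks and open questions}

Our results decide the question of the introduction for the class of all manifolds of bounded geometry. For uniformly contractible manifolds they decide the unreduced version in every degree, but they leave the reduced version open in degrees $k\ge2$. The manifold of Theorem \ref{E} is not contractible, and the degree one class of Theorem \ref{D} vanishes in reduced homology by Theorem \ref{C}.

\begin{question}
Let $M$ be uniformly contractible and of bounded geometry, and let $k\ge2$. Does $\mu_u(x)$ determine the image of $\ind_k(x)$ in $\Hred_k(M)$?
\end{question}

The case of top degree is of particular interest. The classes in Theorem \ref{D} owe their existence to the bound on the coefficients, and they vanish in locally finite homology. So we have not settled the following question.

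\begin{question}
Can the spin Dirac operator of a uniformly contractible manifold of bounded geometry have vanishing coarse index?
\end{question}

Finally, our manifolds have no cocompact symmetry, and we make no claim about the classical Novikov conjecture.

\begin{question}
Can the manifold in Theorem \ref{D} be chosen to be the universal cover of a closed aspherical manifold, if amenability is no longer required?
\end{question}

\end{document}
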